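\documentclass[12pt]{amsart}
\usepackage{amssymb,times}

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\theoremstyle{definition}
\newtheorem{Defn}{Definition}
\newtheorem{Ex}{Example}

\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\mathbf{#1}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\E}{\mathrm{E}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\ip}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\state}[1]{\varphi\left[#1\right]}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\br}{\medskip\noindent}

\title{Appell polynomials and the rigidity of L\'evy processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

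\begin{abstract}
Classical and free L\'evy processes have multivariate Appell polynomials. As a result, their conditional expectations take polynomials in the increments to polynomials in the past increments, without raising the degree in the latter. We find all non-commutative processes with this property whose increments are exchangeable with respect to a trace. Those with jumps are the classical L\'evy processes, the free ones, and two families built from Clifford algebras and from representations of $SU(2)$. The rest form three families of Brownian motions. In particular, for $0<\abs{q}<1$ the $q$-Brownian motion is not the central limit of any other such process. So no construction can give tracial $q$-L\'evy processes with exchangeable increments, jumps, and Appell polynomials. For bounded processes the trace may be replaced by any faithful state, and the presence of jumps then forces free independence.
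\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $X_1, \ldots, X_k$ be the increments, over disjoint intervals, of a L\'evy process with finite moments. Their Appell polynomials $A_{\vec{u}}$ \cite{GS} are indexed by words $\vec{u}$ in $1, \ldots, k$ and have the exponential generating function
\[
\exp \bigl( \mb{x} \cdot \mb{z} - \mb{R}(\mb{z}) \bigr),
\]
where $\mb{R}$ generates the cumulants. Two of their properties matter here. First, $A_{\vec{u}}$ differs from the monomial $x_{\vec{u}}$ by a combination of its proper subwords. Second, suppose each interval lies before or after the time $s$. Then the conditional expectation of $A_{\vec{u}}(X_1, \ldots, X_k)$ given the past vanishes as soon as $\vec{u}$ involves a future increment. It follows that the conditional expectation of a monomial is a polynomial in its past increments, of degree at most the number of past factors. We call this the \emph{Appell property}. It mentions no formula for the polynomials, and so any process which has polynomials of this kind must satisfy it.

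\br
Anshelevich \cite{AnsAppell} constructed the free Appell polynomials, with the generating function $(1 - \mb{x} \cdot \mb{z} + \mb{R}(\mb{z}))^{-1}$ in non-commuting variables. They have the same two properties for free L\'evy processes; in one variable the martingale property is due to Biane \cite{BiaFree}. The paper \cite{AnsAppell} goes on to look for an interpolation between the two theories. The Gaussian part of one exists, namely the $q$-Brownian motion with its Wick products \cite{BS91,BKS}. The natural candidates with jumps, the $q$-L\'evy processes of \cite{AnsCum}, have two defects. Generically they have no martingale polynomial of degree $5$ \cite[Appendix]{AnsAppell}, and their von Neumann algebras have no normal tracial state \cite{AnsLevy}. This leaves open whether some better deformation exists and, more broadly, which non-commutative processes have Appell polynomials at all.

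\br
We answer both questions for processes whose increments are exchangeable with respect to a trace (Theorem~\ref{Thm:Main}). A process with the Appell property and with jumps is a classical L\'evy process, a free L\'evy process, a Clifford process, or a spin process. The last two are driven by classical Poisson jumps. Every other process with the Appell property is a $q$-Brownian motion, a para-Fermi Brownian motion, or what we call an alternating Brownian motion. None of these three families admits jumps. So the failure observed in \cite{AnsAppell} cannot be repaired in this setting by a change of construction (Corollary~\ref{Cor:No-q}). We also get a characterization of freeness: a bounded process with jumps, exchangeable increments and the Appell property, in a faithful state, has free increments (Theorem~\ref{Thm:Faithful}).

\br
Earlier uniqueness theorems start from stronger structure. Speicher \cite{Spe} and Muraki \cite{Mur} classify rules of independence which apply to all algebras at once. The obstruction of van Leeuwen and Maassen \cite{LM} concerns a convolution for arbitrary functions of $q$-Gaussian variables. The de Finetti theorems of \cite{KS09,BCS} obtain freeness from invariance under a quantum group. We are given a single process and only the ordinary permutations. That symmetry by itself allows a great many examples, already among the generalized Brownian motions \cite{BS96}; see \cite{KS07} for general white noises.

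\br
Section~\ref{Sec:Processes} contains the examples and the statement of the classification, and Section~\ref{Sec:Tools} the basic tools. Section~\ref{Sec:Pairs} is preparatory: it finds the possible central limits. Its method of duplicating a variable is familiar from quasi-random graphs \cite{CGW}. In Section~\ref{Sec:Jumps} we determine, for each central limit, all the processes attracted to it. Faithful states are treated in the appendix. Note that we use polynomials in several increments throughout. We do not classify processes which only have single-variable martingale polynomials, and we do not decide the Markov property of the non-tracial processes of \cite{AnsCum}.

\section{Processes with the Appell property}
\label{Sec:Processes}

\subsection{Notation}
Let $\phi$ be a faithful normal tracial state on a von Neumann algebra $\mc{M}$. We write $\ip{u}{w} = \state{u^\ast w}$, and $\norm{\cdot}$ for the $L^2$-norm. Also $[u,w] = uw - wu$ and $\{u,w\} = uw + wu$.

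\br
A \emph{process} is a family of self-adjoint elements $X(I) \in \bigcap_{p < \infty} L^p(\mc{M}, \phi)$, additive in the interval $I = (s,t] \subset (0, \infty)$. It has \emph{exchangeable increments} if the joint moments of increments over disjoint intervals depend only on the lengths of the intervals, and do so continuously. Denote by $\E_s$ the conditional expectation onto the von Neumann algebra generated by the $X(I)$, $I \subset (0,s]$.

\begin{Defn}
\label{Defn:Appell}
$X$ has the \emph{Appell property} if the following holds. Let $I_1, \ldots, I_k$ be disjoint intervals, the first $j \geq 0$ of them in $(0,s]$ and the rest in $(s, \infty)$. Let $w$ be a monomial in $X(I_1), \ldots, X(I_k)$, with $n$ factors coming from the first $j$ increments. Then $\E_s[w]$ is a polynomial of degree at most $n$ in $X(I_1), \ldots, X(I_j)$.
\end{Defn}

\noindent
By the case $j=0$, disjoint increments are uncorrelated. If they are exchangeable, the mean and variance of $X(I)$ are therefore proportional to $\abs{I}$. Unless $X$ is deterministic, subtracting a drift and re-scaling makes it \emph{normalized}: $\state{X(I)} = 0$ and $\state{X(I)^2} = \abs{I}$. We say that $X$ \emph{has jumps} if $\state{X(I)^4}/\abs{I}$ does not tend to $0$ with $\abs{I}$.

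\subsection{Examples}

\begin{Ex}[Classical and free L\'evy processes]
\label{Ex:Levy}
Let $\rho$ be a probability measure on $\mf{R}$ with finite moments. There is a centered classical L\'evy process whose $n$'th cumulant at time $t$ is $t \int x^{n-2} \,d\rho$ for $n \geq 2$. There is also a free L\'evy process with these free cumulants \cite{Maa}.
\end{Ex}

\begin{Ex}[Clifford processes]
For $2 \leq d < \infty$, let $\gamma_1, \ldots, \gamma_d$ be anti-commuting self-adjoint unitaries, with the trace which vanishes on non-empty products of distinct $\gamma$'s. Let $\xi$ be an $O(d)$-invariant L\'evy process in $\mf{R}^d$ with finite moments. Put
\[
X(I) = \sum_{i=1}^d \xi_i(I) \gamma_i.
\]
For $d = \infty$, let $\psi$ be the fermionic Brownian motion and $T$ an independent subordinator with finite moments. Put $X((s,t]) = \psi((T_s, T_t])$. These increments anti-commute, and $X((s,t])^2 = T_t - T_s$.
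\end{Ex}

\begin{Ex}[Spin processes]
Let $\theta \neq 0$ be real. For $j = \frac12, 1, \frac32, \ldots$ choose rates $\nu_j \geq 0$ with $\sum_j \nu_j j^n < \infty$ for all $n$, and let points of type $j$ arrive as independent Poisson processes with these rates. To each point of type $j$ attach a tensor factor $M_{2j+1}(\mf{C})$, with its normalized trace and its spin operators. These satisfy $[J_1, J_2] = i J_3$ and its cyclic versions, and $J_1^2 + J_2^2 + J_3^2 = j(j+1)$. Let $J_k(I)$ be the sum of the $J_k$ over the points in $I$. This is a continuous-time form of Biane's random walk on the dual of $SU(2)$ \cite{BiaWalk}. With $\sigma_k$ the Pauli matrices, put
\[
X(I) = - \theta \sum_{k=1}^3 J_k(I) \otimes \sigma_k.
\]
Then $X(I)^2 - \theta X(I) = \theta^2 \sum_k J_k(I)^2$.
\end{Ex}

\begin{Ex}[Brownian motions]
\label{Ex:Brownian}
Here $X(f)$ is linear in the real function $f \in L^2(\mf{R}_+)$, and $X(I) = X(\mb{1}_I)$.

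\br
The \emph{$q$-Brownian motion} is $X(f) = a^\ast(f) + a(f)$ on the $q$-Fock space \cite{BS91,BKS}. The \emph{para-Fermi Brownian motion} of order $d$ is $d^{-1/2}$ times the sum of $d$ tensor independent fermionic Brownian motions \cite{Green}.

\br
For the third family, let $\abs{\beta} < 1$ and let $\mc{F} = \bigoplus \mc{F}_n$ be the $\beta$-Fock space. In $\mc{F} \otimes \mc{F}$, consider the subspaces $\mc{H}_0 = \bigoplus \mc{F}_n \otimes \mc{F}_n$ and $\mc{H}_1 = \bigoplus \mc{F}_{n+1} \otimes \mc{F}_n$, and the flip $V$. The \emph{alternating Brownian motion} is
\[
X(f) = b V, \qquad b = a^\ast(f) \otimes 1 + 1 \otimes a(f),
\]
acting on $\mc{H}_0 \oplus \mc{H}_1$, with the state given by the vacuum $\Omega$. It is self-adjoint since $V b V = b^\ast$.

\br
To see that the state is a trace, define $b_r = a_r^\ast(g) \otimes 1 + 1 \otimes a_r(g)$ using the right creation and annihilation operators. With $N$ the number operator,
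\[
[b, b_r] = 0, \qquad [b, b_r^\ast] = \ip{f}{g} (1 \otimes \beta^N - \beta^N \otimes 1),
\]
and the last operator vanishes on $\mc{H}_0$. Let $Y(g)$ be the self-adjoint operator equal to $b_r$ on $\mc{H}_0$ and to $b_r^\ast$ on $\mc{H}_1$. Then $[X(f), Y(g)]$ is $[b, b_r^\ast] V = 0$ on $\mc{H}_0$ and $[b, b_r] V = 0$ on $\mc{H}_1$. Since $Y(g) \Omega = X(g) \Omega$, we get $\state{w X(g)} = \state{X(g) w}$ for all polynomials $w$.
\end{Ex}

\begin{Prop}
\label{Prop:Examples}
All the processes in Examples~\ref{Ex:Levy}--\ref{Ex:Brownian} have exchangeable increments and the Appell property.
\end{Prop}

\begin{proof}
Exchangeability is clear from the constructions. In the classical and free cases, expand the monomial in Appell polynomials. Each of them factors into centered terms, one for each increment or, in the free case, one for each run of equal increments \cite[Section 3]{AnsAppell}. So $\E_s$ kills those which involve a future increment.

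\br
For a Clifford process with $d < \infty$, integrate out the future increments of $\xi$. The result is an $O(d)$-equivariant polynomial map of degree at most $n$ from $(\mf{R}^d)^j$ to the Clifford algebra. By the first fundamental theorem of invariant theory \cite{Weyl}, it is a combination of products of inner products with an exterior product. Inner products are anti-commutators, and exterior products are anti-symmetrized products. So the result is a polynomial of degree at most $n$ in the past increments of $X$.

\br
For $d = \infty$, a monomial is $\pm$ a past monomial times powers of the future increments. If some power is odd, $\E_s$ gives zero. Otherwise $\E_s$ replaces the product of these powers by its mean.

\br
For a spin process, integrate out the future points and their tensor factors. The result is an $SU(2)$-invariant element of $U(\mathfrak{su}_2)^{\otimes j} \otimes M_2(\mf{C})$ of filtration degree at most $n$. Its leading symbol is a combination of products of inner products and determinants, each possibly multiplied by a vector or a cross product \cite{Weyl}. If vectors $v$ are identified with the matrices $\sum v_k \sigma_k$, then
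\[
\{u,v\} = 2 \, u \cdot v, \qquad [u,v] = 2i \, u \times v, \qquad \{[u,v],w\} = 4i \det(u,v,w).
\]
By induction on the degree, every invariant element of degree at most $n$ is a polynomial of degree at most $n$ in the increments of $X$.

\br
In Example~\ref{Ex:Brownian}, $X(f) = \ell^\ast(f) + \ell(f)$ with $\ell(f) \Omega = 0$. Denote $\ell^\ast(f_1) \ldots \ell^\ast(f_n) \Omega$ by $(f_1, \ldots, f_n)$. Then $\ell(f)$ maps this vector to a combination of terms $\ip{f}{f_i} (g_1, \ldots, g_{n-1})$, where the $g$'s are the other $f$'s in some order. For the $q$-Fock space this is the definition. In the alternating case, $\ell^\ast(f) = (a^\ast(f) \otimes 1) V$ and
\[
(f_1, \ldots, f_n) = (f_1 \otimes f_3 \otimes \cdots) \otimes (f_2 \otimes f_4 \otimes \cdots).
\]
In the para-Fermi case it follows from Green's relation
\[
[[\ell^\ast(f), \ell(g)], \ell^\ast(h)] = \tfrac{2}{d} \ip{g}{h} \ell^\ast(f).
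\]
Thus $w \Omega$ is a combination of vectors $(f_1, \ldots, f_m)$ formed from some of the factors of $w$. Those containing a future factor are orthogonal to the past. By induction, each of the others is a polynomial of degree $m$ in $X(f_1), \ldots, X(f_m)$, applied to $\Omega$.
\end{proof}

\subsection{The classification}

\begin{Thm}
\label{Thm:Main}
A normalized process with exchangeable increments and the Appell property has the same joint moments as one of the following:
\begin{enumerate}
\item a classical L\'evy process;
\item a free L\'evy process;
\item a Clifford process, $2 \leq d \leq \infty$;
\item a spin process;
\item a $q$-Brownian motion with $0 < \abs{q} < 1$, an alternating Brownian motion with $0 < \abs{\beta} < 1$, or a para-Fermi Brownian motion of order $d \geq 2$.
\end{enumerate}
\end{Thm}

\noindent
For $q$-deformations even the bound on the degree is unnecessary.

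\begin{Cor}
\label{Cor:No-q}
Let $X$ be a normalized process with exchangeable increments which satisfies Definition~\ref{Defn:Appell} with no restriction on the degree. Suppose that as $\lambda \to \infty$, the process $\lambda^{-1/2} X(\lambda I)$ converges in moments to the $q$-Brownian motion, $0 < \abs{q} < 1$. Then $X$ is the $q$-Brownian motion.
\end{Cor}

\noindent
Both are proved in Section~\ref{Subsec:End}. Until then, $X$ satisfies the hypotheses of Theorem~\ref{Thm:Main}.

\section{Partial expectations and weights}
\label{Sec:Tools}

\subsection{Notation}
A \emph{letter} is an increment of $X$, and its \emph{length} is the length of its interval. Distinct letters always have disjoint intervals. A \emph{fresh} letter is one distinct from all those already in use. The symbols $x_1, x_2, \ldots$ and $y, y'$ denote distinct letters of length $1$, and $x_{132} = x_1 x_3 x_2$ and so on. Let $U_n$ be the span of the words $x_\sigma$, $\sigma \in \Sym(n)$. Since $\phi$ is faithful and the increments are exchangeable, an identity between letters remains true when they are replaced by other distinct letters of the same lengths.

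\begin{Lemma}
\label{Lemma:Partial}
Let $w$ be a word and $a$ a letter. There is a polynomial $\E_a[w]$ in the other letters of $w$, of degree at most the number of their occurrences, such that $\state{w z} = \state{\E_a[w] z}$ for all polynomials $z$ in increments disjoint from $a$.
\end{Lemma}

\begin{proof}
Move the interval of $a$ beyond all the other intervals in $w$ and $z$, and apply the Appell property. The resulting polynomial is the orthogonal projection of $w$ onto the polynomials in its other letters. So it does not depend on $z$ or on the move.
\end{proof}

\noindent
The defining identity shows that the maps $\E_a$ commute with each other and with the adjoint, and that $\E_a[u w v] = u \E_a[w] v$ if $u, v$ do not involve $a$. In particular, $\E_a$ and $\phi$ kill any word in which $a$ occurs exactly once. For a set $S$ of letters, $\E_S = \prod_{a \in S} \E_a$. A polynomial of degree at most $n$ in $x_1, \ldots, x_n$ which is killed by every $\E_{x_i}$ lies in $U_n$, as one sees by applying $\prod_i (1 - \E_{x_i})$.

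\br
Our main object is the map
\[
\Phi(w) = \E_y[y w y], \qquad y \text{ fresh.}
\]
It is unital, symmetric for $\ip{\cdot}{\cdot}$, and does not raise the degree. It commutes with the adjoint and with all $\E_a$, and so preserves each $U_n$.

\begin{Lemma}
\label{Lemma:Duplicate}
Let $u$ be a polynomial in $y$ and a set $S$ of other letters. Let $u'$ be obtained from it by replacing $y$ with a fresh $y'$. If $\E_S[u^\ast u'] = 0$, then $\E_y[u z] = 0$ for every $z$ not involving the letters of $S$.
\end{Lemma}

\begin{proof}
Define $z'$ in the same way. Then
\[
\norm{\E_y[u z]}^2 = \state{z^\ast u^\ast u' z'} = \state{z^\ast \E_S[u^\ast u'] z'} = 0. \qedhere
\]
\end{proof}

\subsection{Weights}
The \emph{pattern} of a word $a_1 \ldots a_n$ is the partition in which $i \sim j$ when $a_i = a_j$. The following expansion is standard; compare \cite{Leh,KS07}.

\begin{Lemma}
There are numbers $K(\pi)$, indexed by set partitions and equal to zero if $\pi$ has a singleton, such that for a word with pattern $\sigma$,
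\begin{equation}
\label{Weights}
\state{a_1 \ldots a_n} = \sum_{\pi \leq \sigma} K(\pi) \prod_{B \in \pi} \mathrm{length}(a_{\min B}).
\end{equation}
\end{Lemma}

\begin{proof}
Let $\eps = 1/N$. By M\"obius inversion, there are unique $K_\eps(\pi)$ for which \eqref{Weights} holds when all the lengths are $\eps$. By cutting the intervals into pieces, it then holds when all the lengths are multiples of $\eps$. So the moment is a polynomial in these lengths, in which $K_\eps(\sigma)$ is the coefficient of their product. Hence $K_\eps$ does not depend on $N$, and vanishes on partitions with a singleton. General lengths follow by continuity.
\end{proof}

\noindent
We write $K(w)$ for the weight of the pattern of $w$. If $w$ has $k$ distinct letters, all of length $\eps$, then
\[
\state{w} = K(w) \eps^k + O(\eps^{k+1}).
\]
Put $r_n = K(a^n)$ and $\theta = r_3$. Thus $X$ has jumps exactly when $r_4 > 0$. The matrix $(r_{i+j})_{i,j \geq 1}$ is positive semi-definite, so $r_{n+2} = \int x^n \,d\rho$ for some probability measure $\rho$.

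\br
By \eqref{Weights}, the moments of $\lambda^{-1/2} X(\lambda I)$ converge to the same sums restricted to pair partitions. A moment in which each letter occurs twice is proportional to the product of the lengths. So identities in $U_n$, including those involving $\Phi$, hold for distinct letters of any lengths.

\br
Let $u, w$ be words in letters of length $\eps$. Let $S$ be the set of letters which occur in $u$ but not in $w$, and let $u'$ be $u$ with these replaced by fresh letters. Define $S'$ and $w'$ symmetrically. Then $\state{u w} = \state{\E_S[u] \E_{S'}[w]}$ and $\norm{\E_S[u]}^2 = \state{u^\ast u'}$. Comparing leading coefficients in the Cauchy-Schwarz inequality gives
\begin{equation}
\label{CS}
\abs{K(u w)}^2 \leq K(u^\ast u') K(w^\ast w').
\end{equation}

\begin{Lemma}
\label{Lemma:No-jumps}
If $r_4 = 0$, then $K$ is supported on pair partitions.
\end{Lemma}

\begin{proof}
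By \eqref{CS} with $u = a^2$, $K(a^2 z) = 0$ whenever $z$ contains $a$. A word containing $a$ at least three times can be rotated to the form $u w$, where $u$ begins and ends with different occurrences of $a$, and $w$ contains $a$. Then $u^\ast u'$ is a rotation of some such $a^2 z$. So $K(u w) = 0$ by \eqref{CS}.
\end{proof}

\subsection{Repeated letters}
The next lemma transfers formulas from distinct letters to repeated ones.

\begin{Lemma}
\label{Lemma:Repeated}
Suppose that the words $x_\sigma$, $\sigma \in \Sym(n)$, are linearly independent.
\begin{enumerate}
\item
Let $Q$ be a polynomial of degree at most $n$ in some letters. If it is orthogonal to all products of $n$ increments over disjoint sub-intervals of these letters, then its coefficients of degree $n$ vanish.
\item
Let $f$ be a real polynomial in a fresh letter $a$, and $T(w) = \E_a[f w f]$. Suppose $T(x_{1 \ldots n}) = \sum_\sigma c_\sigma x_\sigma$. Then for any letters $a_1, \ldots, a_n$, not necessarily distinct,
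\[
T(a_1 \ldots a_n) - \sum_\sigma c_\sigma a_{\sigma(1)} \ldots a_{\sigma(n)}
\]
is a polynomial of degree less than $n$ in these letters.
\end{enumerate}
\end{Lemma}

\begin{proof}
Cut each interval into $n$ pieces. Choose $n$ of all the pieces, and let $U$ be the span of their products in all orders. Expand $Q$ into words in the pieces. A word which omits a chosen piece is orthogonal to $U$. The remaining words add up to an element of $U$, whose coefficients are coefficients of degree $n$ of $Q$. So if $Q \perp U$ these vanish. Every coefficient of degree $n$ arises for some choice of pieces, which proves (a).

\br
In (b), expand $a_1 \ldots a_n$ in the same way. A word omitting a chosen piece still omits it after $T$ or a permutation is applied. On the other words, $T$ is given by $\sum c_\sigma \sigma$. So the displayed difference is orthogonal to every $U$, and the preceding argument applies.
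\end{proof}

\section{Pair partitions}
\label{Sec:Pairs}

\subsection{Notation}
Put $q = \state{x_{1212}} \in [-1,1]$, so that $\Phi(x_1) = q x_1$. Since $\norm{x_{12} \mp x_{21}}^2 = 2 (1 \mp q)$, distinct letters commute if $q = 1$ and anti-commute if $q = -1$.

\br
In the rest of this section $\abs{q} < 1$, so $x_{12}, x_{21}$ are linearly independent. Write
\[
\Phi(x_{12}) = \alpha x_{12} + \beta x_{21}.
\]
Taking the adjoint and exchanging the letters shows that $\alpha, \beta$ are real. We have $\state{y x_{12} y x_{21}} = \alpha + \beta q$. A rotation of this word is $(x_1 y x_1)(x_2 y x_2)$, whose trace is $q^2$. Therefore
\[
\alpha = p q, \qquad \text{where } p = q - \beta.
\]
Denote $c(a,b) = b a - p \, a b$, so that $c(a,b)^\ast = c(b,a)$. For every $k \in U_2$,
\begin{equation}
\label{Reproducing}
\E_y[k(x_1, y) \, c(y, x_2)] = \beta \, k(x_1, x_2).
\end{equation}
Indeed, for $k = x_1 y$ the left-hand side is $(q - p) x_{12}$, and for $k = y x_1$ it is $\Phi(x_{12}) - p q x_{12}$.

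\subsection{The possible central limits}

\begin{Prop}
\label{Prop:Pairs}
For $\abs{q} < 1$, one of the following holds. Here $w$ is any word in the other letters.
\begin{enumerate}
\item $\beta = 0$, and $\Phi(x_1 w) = q x_1 \Phi(w)$.
\item $q = 0$, $0 < \abs{\beta} < 1$, and $\Phi(x_{12} w) = \beta x_{21} \Phi(w)$.
\item $p = \pm 1$ and $q = p (1 - 2/d)$ for an integer $d \geq 2$. Moreover $c(x_1, x_2)$ commutes with $x_3$, and $\Phi(x_1 w) = \beta w x_1 + p x_1 \Phi(w)$.
\end{enumerate}
The weights of pair partitions are determined by $(q,p)$.
\end{Prop}

\begin{proof}
The last statement follows from the others. They determine $\Phi$ on all $U_n$, and in a word where every letter occurs twice, the closest two equal letters enclose distinct letters.

\br
Suppose $\beta = 0$, and let $u = c(x_1, y) = y x_1 - q x_1 y$. By \eqref{Reproducing}, $\E_{x_1}[u^\ast u'] = 0$. Lemma~\ref{Lemma:Duplicate} with $z = w y$ gives (a).

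\br
Now let $\beta \neq 0$. For $u \in U_3$ and $i = 1,2,3$, define
\[
R_i u = \beta^{-1} \E_y \bigl[ u|_{x_i = y} \; c(y, x_i) \bigr], \qquad L_i u = (R_i u^\ast)^\ast.
\]
These maps preserve $U_3$. They are symmetric since $c(a,b)^\ast = c(b,a)$, and idempotent by \eqref{Reproducing}. For $i \neq j$, $L_i$ commutes with $R_j$.

\br
If $R_3 u = 0$, apply \eqref{Reproducing} to $k(x_3, y) = \E_{x_1} \E_{x_2}[u^\ast \, u|_{x_3 = y}]$. This gives $k = 0$. So by Lemma~\ref{Lemma:Duplicate}, for all $u \in U_3$,
\begin{equation}
\label{Replace}
\E_{x_3}[u z] = \E_{x_3}[(R_3 u) z] \qquad \text{if $z$ does not involve $x_1, x_2$.}
\end{equation}
By \eqref{Reproducing}, $R_3$ fixes $x_{123}, x_{213}, x_{132}, x_{231}$. By definition,
\begin{equation}
\label{R312}
\beta R_3 x_{312} = \Phi(x_{123}) - p \, \Phi(x_{12}) x_3.
\end{equation}
The kernels of all $R_i$ and $L_i$ have the same dimension, which is $0$, $1$ or $2$. Below, \emph{reflection} means taking the adjoint and exchanging $x_1$ with $x_3$. It fixes $\Phi(x_{123})$.

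\br
\emph{Dimension $1$.} Let $u$ span $\ker L_1$. It is an eigenvector of $R_2$ and $R_3$, with the same eigenvalue by symmetry. The eigenvalue is not $0$, since each of the six words is fixed by $R_2$ or by $R_3$. So
\[
u = R_2 R_3 u = \beta^{-2} \E_y \E_{y'} [v \, c(y', x_3) c(y, x_2)], \qquad v = u(x_1, y, y').
\]
As $L_1 u = 0$, the reflection of \eqref{Replace} gives $\E_{x_1}[v^\ast u] = 0$. Hence
\[
\norm{u}^2 = \beta^{-2} \state{c(x_2, y) c(x_3, y') \, v^\ast u} = 0.
\]
So this case does not occur.

\br
\emph{Dimension $0$.} Here \eqref{R312} reads $\Phi(x_{123}) = \beta x_{312} + p \, \Phi(x_{12}) x_3$. Subtracting its reflection gives
\[
x_{312} + p x_{213} - x_{231} - p x_{132} = 0,
\]
that is, $[c(x_1, x_3), x_2] = 0$. Thus $\Phi$ fixes $c(x_1, x_3)$. The coefficient of $x_{31}$ in its image is $\alpha - p \beta = p^2$, so $p = \pm 1$. The recursion in (c) follows by writing $y x_1 = c(x_1, y) + p x_1 y$ and moving $c(x_1, y)$ past $w$.

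\br
Define the real number $d > 1$ by $p \beta = - 2/d$. That $d$ is an integer is the usual argument from parastatistics \cite{GM}. Let $s_n = \sum_\sigma p^{\mathrm{inv}(\sigma)} x_\sigma \in U_n$. By the recursion, $\Phi(s_n) = p^n (1 - 2n/d) s_n$. Grouping the terms of $s_n$ by the position of $x_1$ gives
\[
\E_{x_1}[x_1 s_n] = \sum_{j=0}^{n-1} \Bigl(1 - \frac{2j}{d} \Bigr) s_{n-1} = n \Bigl(1 - \frac{n-1}{d} \Bigr) s_{n-1},
\]
with $s_{n-1}$ in the letters $x_2, \ldots, x_n$. Therefore $\norm{s_n}^2 = (n!)^2 \prod_{j<n} (1 - j/d)$. This is non-negative for all $n$ only if $d$ is an integer.

\br
\emph{Dimension $2$.} Now the range of $R_3$ is spanned by the four words it was seen to fix, and $x_{312}, x_{321}$ are independent modulo these. Any linear relation between the six words could be relabelled to involve $x_{312}$, so there is none. By \eqref{R312} and its reflection,
\[
\Phi(x_{123}) = A x_{123} + B x_{132} + \bar{B} x_{213}
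\]
for some $A, B$. Integrating the $x$-letter before $y$, we have
\begin{align*}
\E_{x_1}[x_1 \Phi(x_{123})] &= q \, \Phi(x_{23}), \\
\E_{x_2}[x_2 \Phi(x_{123})] &= \alpha \, \Phi(x_{13}) + \beta q \, x_{13}.
\end{align*}
The first equation gives $B = q \beta$ and $A + q B = q \alpha$. The coefficient of $x_{31}$ in the second gives $B = \alpha$. Thus
\begin{equation}
\label{Phi3}
\alpha = q \beta, \qquad \Phi(x_{123}) = \alpha (x_{132} + x_{213}).
\end{equation}
Since also $\alpha = q (q - \beta)$, either $q = 0$ or $q = 2 \beta$. Equations \eqref{Replace} and \eqref{R312}, with $u = x_{312}$ and $z = w x_3$, now give
\begin{equation}
\label{Dimer}
\Phi(x_{12} w) = q x_1 \Phi(x_2 w) + (\beta x_{21} - \alpha x_{12}) \Phi(w).
\end{equation}
If $q = 0$ this is (b), where $\abs{\beta} < 1$ because $\beta = \ip{x_{321}}{x_{123}}$ and these words are independent.

\br
If $q = 2 \beta$, then $\alpha = 2 \beta^2$. Consider the identity
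\[
\E_{y'}[\Phi(y' x_{12}) x_3 y'] = \E_y \E_{y'} [y y' x_{12} y x_3 y'] = \E_y[y \, \Phi(x_{12} y x_3)].
\]
By \eqref{Phi3} the left-hand side is $\alpha \Phi(x_{213}) + \alpha x_1 \Phi(x_{23})$, in which $x_{231}$ has the coefficient $\alpha^2$. By \eqref{Dimer},
\[
\Phi(x_{12} y x_3) = q \alpha x_1 (x_{23} y + y x_{23}) + (\beta x_{21} - \alpha x_{12}) (\alpha y x_3 + \beta x_3 y).
\]
Only the term $\beta^2 x_{213} y$ contributes to $x_{231}$ on the right-hand side, and it gives $\beta^2 \alpha$. So $\alpha = \beta^2$, a contradiction.
\end{proof}

\noindent
By Proposition~\ref{Prop:Examples}, this result applies to the examples, and their parameters are easy to read off. Case (a) is realized by the $q$-Brownian motion, and case (b) by the alternating one. For the para-Fermi Brownian motion, $q = 1 - 2/d$ and $\Phi$ fixes $[x_1, x_2]$, so $p = 1$. For a Clifford process with $d < \infty$, $q = 2/d - 1$ and $\Phi$ fixes $\{x_1, x_2\}$, so $p = -1$. Spin processes have $p = -1$ and $d = 3$. We call $p=-1$ the para-Bose case.

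\br
In cases (a) and (b) the words $x_\sigma$ are linearly independent for every $n$, since the $q$- and $\beta$-inner products are positive definite \cite{BS91}.

\section{Jumps}
\label{Sec:Jumps}

\subsection{Notation}
Until Section~\ref{Subsec:End}, $\abs{q} < 1$. For a letter $a$ of length $\eps$, the element
\[
P = a^2 - \theta a - \eps
\]
is orthogonal to $1$ and $a$, and $\norm{P}^2 = (r_4 - \theta^2) \eps + O(\eps^2)$. Since $\Phi$ is symmetric, $\Phi(P)$ is also orthogonal to $1$ and $a$. So by Lemma~\ref{Lemma:Repeated} with $n=2$,
\begin{equation}
\label{PhiP}
\Phi(P) = (p q + q - p) P.
\end{equation}

\subsection{The free case}

\begin{Prop}
\label{Prop:Free}
If $q = \beta = 0$, then $X$ has the moments of a free L\'evy process.
\end{Prop}

\begin{proof}
Here $\Phi$ vanishes on $U_n$ for $n \geq 1$. By Lemma~\ref{Lemma:Repeated}, it lowers the degree of every non-constant polynomial. On the centered polynomials of bounded degree in given letters, it is thus nilpotent and symmetric, and so zero. That is, $\Phi(w) = \state{w}$ for all $w$.

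\br
Let $a$ have length $\eps$, $f = a^2 - \eps$, and $T(w) = \E_a[f w f]$. The word $x_\sigma^\ast f x_{1 \ldots n} f$ contains a segment $x_1 z f x_1$ with $z$ free of $a$, and $\Phi(z f) = \state{z f} = 0$. So $T$ also vanishes on all $U_n$, and as before $T(w) = \state{f^2} \state{w}$. Hence if $m$ is a word in $k \geq 1$ other letters of length $\eps$,
\begin{equation}
\label{Free-estimate}
\state{a^2 m^\ast a^2 m} = \state{f^2} \abs{\state{m}}^2 + \eps^2 \state{m^\ast m} = O(\eps^{k+2}).
\end{equation}

\br
Consider a word whose pattern has no interval class. Among its segments $u = a m a$, with $m$ non-empty and free of $a$, choose a shortest one. Each of the $k$ letters of $m$ forms a single run in $m$, and so must also occur outside of $u$. Rotate the word to the form $u w$. If $a$ occurs in $w$, then $u' = u$, and $K(u^\ast u') = 0$ by \eqref{Free-estimate}. If it does not, then $u^\ast u'$ has $k+2$ letters and
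\[
\state{u^\ast u'} = \eps^2 \abs{\state{m}}^2 = O(\eps^{2k+2}),
\]
so again $K(u^\ast u') = 0$. By \eqref{CS}, the word has weight zero.

\br
On the other hand, $K(a^n z) = r_n K(z)$ if $z$ is free of $a$. Removing interval classes one at a time, we find that $K(\pi) = \prod_{B \in \pi} r_{\abs{B}}$ for non-crossing $\pi$, and $K(\pi) = 0$ otherwise. So \eqref{Weights} is the moment-cumulant formula of the free process in Example~\ref{Ex:Levy}.
\end{proof}

\subsection{The $q$-deformed case}

\begin{Prop}
\label{Prop:q}
If $\beta = 0$ and $0 < \abs{q} < 1$, then $r_4 = 0$.
\end{Prop}

\begin{proof}
We first show that $\theta = 0$, by computing one moment of order $10$ in two ways. All letters in this computation have length $1$.

\br
Let $u$ be a word with $n+1$ factors in $n$ distinct letters, $a$ being the repeated one. Let $D(u)$ be its orthogonal projection onto the span $U$ of the orderings of these letters. By Lemma~\ref{Lemma:Repeated}, $(1 - \E_a)(\Phi(u) - q^{n+1} u)$ has degree at most $n$. It is killed by the partial expectation of each letter, so it lies in $U$. Since $\Phi = q^n$ on $U$, it equals $q^n (1-q) D(u)$. So for any word $z$ containing $a$ exactly once,
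\begin{equation}
\label{One-repeat}
\state{\Phi(u) z} = q^{n+1} \state{u z} + q^n (1-q) \state{D(u) z}.
\end{equation}
Let $a, b, m, y$ be distinct letters, $\kappa = q/(1+q)$, and
\[
w = y \, a b \, m \, a b \, y \, a \, m \, b.
\]
We have $\ip{ab}{bab} = \ip{ba}{bab} = q \theta$, so $D(bab) = \kappa \theta (ab + ba)$. Integrate $y$ first, using the segment $y (a m b) y$ of the rotated word, and then $m$:
\[
\state{w} = q^3 \state{\Phi(bab) \, aba} = q^6 \state{(ab)^3} + 2 \kappa q^6 (1-q) \theta^2.
\]
Now integrate $m$ first. With $D = D(abya)$,
\[
\state{w} = \state{\Phi(abya) \, byab} = q^6 \state{(ab)^3} + q^3 (1-q) \state{D \, byab}.
\]
Therefore
\begin{equation}
\label{Two-ways}
\state{D \, byab} = 2 \kappa q^3 \theta^2.
\end{equation}

\br
Let $z$ be an ordering of $a, b, y$. In $\state{z^\ast abya}$, the letters $b, y$ can be integrated in turn over segments of distinct letters. The result is $q^2 \theta$ if $b$ precedes $y$ in $z$, and $q^3 \theta$ otherwise. Similarly, $\state{z \, byab}$ is $q^2 \theta$ if $a$ precedes $y$ in $z$, and $q^3 \theta$ otherwise.

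\br
Suppose $\theta \neq 0$. The coefficients of $D$ are real, and $D$ is fixed by taking the adjoint and exchanging $b$ with $y$. So
\[
D = \theta \bigl( A (aby + bya) + B \, bay + C (ayb + yba) + G \, yab \bigr).
\]
Its inner products with $aby$, $ayb$, $bay$, $yab$ give
\begin{align*}
(1+q^2) A + q B + q \bigl( (1+q^2) C + q G \bigr) &= q^2, \\
q \bigl( (1+q^2) A + q B \bigr) + (1+q^2) C + q G &= q^3, \\
2 q A + B + 2 q^2 C + q^3 G &= q^2, \\
2 q^2 A + q^3 B + 2 q C + G &= q^3.
\end{align*}
By the first two equations, $B = q - (1+q^2) A/q$ and $G = - (1+q^2) C/q$. The last two then become
\begin{equation}
\label{AC}
A = q \kappa + q^3 C, \qquad C = q^3 (A - \kappa).
\end{equation}
Consequently
\begin{align*}
\state{D \, byab} &= q^2 \theta^2 \bigl( A + B + C + q (A + C + G) \bigr) \\
&= q^2 \theta^2 \bigl( 2 \kappa q + q (1-q)^2 C \bigr).
\end{align*}
By \eqref{Two-ways}, $C = 0$. Then \eqref{AC} gives $q \kappa = \kappa$, which is false. So $\theta = 0$.

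\br
Now let $a$ have length $\eps$. By \eqref{PhiP}, $\Phi(a^2) = q^2 a^2 + (1 - q^2) \eps$. Up to $O(\eps^2)$,
\begin{gather*}
\norm{a y a}^2 = q^2 r_4 \eps, \qquad \norm{\{a^2, y\}}^2 = 2 (1+q^2) r_4 \eps, \\
\ip{aya}{\{a^2,y\}} = 2 q r_4 \eps.
\end{gather*}
The Cauchy-Schwarz inequality gives $2 r_4^2 \leq (1 + q^2) r_4^2$, and so $r_4 = 0$.
\end{proof}

\subsection{The alternating and para-Fermi cases}

\begin{Prop}
\label{Prop:Other}
In case (b) of Proposition~\ref{Prop:Pairs}, and in case (c) with $p=1$, we have $r_4 = 0$.
\end{Prop}

\begin{proof}
Let $a$ have length $\eps$. In case (b), put $u = a x_{12} a$ and $v = x_1 a^2 x_2$. Let $W$ be the projection onto the orthogonal complement of the polynomials of degree at most $3$ in $a, x_1, x_2$. It commutes with $\Phi$. Since $\Phi(x_{1234}) = \beta^2 x_{2143}$, Lemma~\ref{Lemma:Repeated} gives
\[
\Phi(W u) = \beta^2 W v, \qquad \Phi(W v) = \beta^2 W u.
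\]
As $\Phi$ is symmetric, $\norm{W u} = \norm{W v}$.

\br
We claim that $W v = x_1 P x_2$. Let $z$ be a word of degree at most $3$. If $z$ omits $x_1$ or $x_2$, it is orthogonal to $x_1 P x_2$. Otherwise $\E_{x_1} \E_{x_2}[x_1 z x_2]$ has degree at most $1$ in $a$, with the same conclusion. Hence $\norm{W v} = \norm{P}$.

\br
By \eqref{PhiP}, $\norm{u}^2 = \state{a^2 \Phi^2(a^2)} = \eps^2 + \beta^2 \norm{P}^2$. Also $\ip{x_{21} a}{u} = \beta \theta \eps$ and $\norm{x_{21} a}^2 = \eps$. Therefore
\[
\norm{P}^2 = \norm{W u}^2 \leq \eps^2 + \beta^2 \norm{P}^2 - \beta^2 \theta^2 \eps.
\]
Since $0 < \abs{\beta} < 1$, this forces $\theta = 0$ and $\norm{P}^2 = O(\eps^2)$. So $r_4 = 0$.

\br
Now let $p = 1$ and $c = [y, a]$. By \eqref{PhiP}, $\Phi(P) = (2q - 1) P$, so
\[
\E_y[c c^\ast] = \Phi(a^2) + (1 - 2q) a^2 = (1-q) (\theta a + 2 \eps).
\]
This element commutes with fresh letters, because $c$ does. So it is fixed by $\Phi$, and $\theta = 0$. Thus $\norm{a c}^2 = 2 (1-q) \eps^2$. Also $\ip{a^2 y}{a c} = (q-1) \state{a^4}$ and $\norm{a^2 y}^2 = \state{a^4}$. By the Cauchy-Schwarz inequality, $(1-q) \state{a^4} \leq 2 \eps^2$, and $r_4 = 0$.
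\end{proof}

\subsection{The para-Bose case}
Let $p = -1$ and $q = 2/d - 1$. By \eqref{PhiP}, $\Phi(P) = P$. For another letter $b$ of length $t$, this gives $\norm{[P,b]}^2 = 2 t \ip{P}{P - \Phi(P)} = 0$. So for distinct letters $a, b, e$,
\begin{equation}
\label{Bose}
[a^2 - \theta a, b] = 0, \qquad [\{a,b\}, e] = 0, \qquad [\{a,b\}, a] = \theta [b,a],
\end{equation}
where the third relation restates the first. It follows that
\begin{equation}
\label{Bracket}
[\{a, x_1\}, \{a, x_2\}] = \theta \{[x_1, a], x_2\}.
\end{equation}
Moreover $\Phi(a (a^2 - \theta a)^k) = q \, a (a^2 - \theta a)^k$. Since $\Phi$ preserves the trace,
\begin{equation}
\label{Odd}
\state{a (a^2 - \theta a)^k} = 0, \qquad k \geq 0.
\end{equation}

\begin{Lemma}
\label{Lemma:Unique}
In the para-Bose case, all joint moments are determined by $d$ and the sequence $(r_n)$.
\end{Lemma}

\begin{proof}
For a letter $a$ of any length, let
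\[
T_k(a) = \E_a[\{a, x_1\} \ldots \{a, x_k\}] \in U_k.
\]
Note that $\E_{x_i}[\{a, x_i\} x_i] = (1+q) a$. Substitute this for each factor of a word, with fresh $x_i$, and use \eqref{Bose}:
\begin{equation}
\label{Substitute}
\state{a_1 \ldots a_n} = (1+q)^{-n} \state{\{a_1, x_1\} \ldots \{a_n, x_n\} \, x_{1 \ldots n}}.
\end{equation}
Anti-commutators with distinct $a_i$ commute, so they can be grouped by letter. Hence $T_1, \ldots, T_k$ and the weights of pair partitions determine every moment in which no letter occurs more than $k$ times.

\br
Take two processes with the same $d$ and $(r_n)$. Their spaces $U_k$ are identified by Proposition~\ref{Prop:Pairs}, and their $T_1, T_2$ agree. Let $k \geq 3$ and suppose that the $T_j$ agree for $j < k$. Then the weights of partitions with classes of size less than $k$ agree. By \eqref{Weights}, so do the moments $\state{a^k}$.

\br
By \eqref{Bracket}, exchanging $x_i$ and $x_{i+1}$ changes $T_k$ by an element whose inner products with $U_k$ are moments with only $k-1$ occurrences of $a$. So the difference of the two elements $T_k$ is invariant under $\Sym(k)$. By \eqref{Substitute} for the word $a^k$, it is orthogonal to $x_{1 \ldots k}^\ast$. It is therefore orthogonal to all of $U_k$, and is zero.
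\end{proof}

\begin{Prop}
\label{Prop:Bose}
In the para-Bose case, if $\theta = 0$ then $X$ has the moments of a Clifford process. If $\theta \neq 0$, then $d = 3$ and $X$ has the moments of a spin process.
\end{Prop}

\begin{proof}
Let $\theta = 0$. By \eqref{Odd} the odd $r_n$ vanish. Let $\xi$ be the $O(d)$-invariant L\'evy process with Gaussian covariance $d^{-1} \rho(\{0\}) \mathrm{Id}$, whose L\'evy measure has as its radial part the image of $x^{-2} \, d\rho(x)$, $x \neq 0$, under $x \mapsto \abs{x}$. The corresponding Clifford process has the same $r_n$ as $X$, and Lemma~\ref{Lemma:Unique} applies.

\br
Let $\theta \neq 0$. Identities in $U_n$ can be tested on the Gaussian Clifford process, in which $\{[u,v],w\} = 4 \, u \wedge v \wedge w$. The left-hand side of \eqref{Bracket} commutes with $x_3$. For $d \geq 4$ the right-hand side does not, because $\gamma_1 \gamma_2 \gamma_3$ anti-commutes with $\gamma_4$. For $d = 2$ the right-hand side is zero. Multiplying \eqref{Bracket} by $x_2$ on the right and applying $\E_{x_2}$ then gives $[\{a, x_1\}, a] = 0$, contradicting \eqref{Bose}. So $d = 3$.

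\br
Let $a = X((0,t])$ and $C = \theta^{-2} (a^2 - \theta a)$. We show that the spectrum of $C$ consists of numbers $j(j+1)$, $j = 0, \frac12, 1, \ldots$. For any letter $b$ and word $w$, write $y b = \{b,y\} - b y$ and move $\{b,y\}$ past $w$ using \eqref{Bose}. This gives
\[
\Phi(b w) = (1+q) w b - b \Phi(w) + \theta \sum_{w = u b v} u \bigl( \Phi(b v) - b \Phi(v) \bigr).
\]
So if a word contains each of the later letters $x_1, \ldots, x_l$ at most twice, their partial expectation is given by a formula which is the same for $X$ as for a spin process with the same $\theta$.

\br
We now work in such a spin process, with all $\nu_j > 0$. Take an orthonormal basis of the real homogeneous harmonic polynomials of degree $l$ on $\mf{R}^3$. Let $h_i$ be their symmetrizations evaluated at $J((0,t])$. Let $g_i$ be their polarizations evaluated at the spin operators of the intervals of $x_1, \ldots, x_l$. The element $Q = \sum_i h_i g_i$ is invariant. By the proof of Proposition~\ref{Prop:Examples}, which respects the degree in each variable, it is a polynomial in $a, x_1, \ldots, x_l$ of degree at most one in each $x_i$.

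\br
The $g_i$ are orthogonal with equal norms, so $\E_t[Q^\ast Q]$ is a positive multiple of $\sum_i h_i^\ast h_i$. This sum is central in $U(\mathfrak{su}_2)$, and is a polynomial of degree $l$ in $C$ with positive leading coefficient. It vanishes in spin $j$ when $2j < l$, since then $M_{2j+1}(\mf{C})$ has no component of spin $l$. So $\E_t[Q^\ast Q]$ is a positive multiple of
\[
\prod_{0 \leq 2j < l} \bigl( C - j(j+1) \bigr).
\]
The same polynomial $Q$ gives the same result for $X$. Hence this product is a positive operator for every $l \geq 1$, which proves the claim about the spectrum.

\br
Let $\mu_t(j)$ be the mass of $j(j+1)$ in the distribution of $C$. For each $k \geq 1$, $\state{C^k}/t$ converges as $t \to 0$. So along a subsequence, $\mu_t(j)/t \to \nu_j$ for all $j > 0$, and
\[
\sum_j \nu_j \bigl( j(j+1) \bigr)^k = \lim_{t \to 0} \state{C^k}/t.
\]
The spin process with these rates has the same limits, and it also satisfies \eqref{Odd}. The elements $C^{k+1}$ and $a C^k$, $k \geq 0$, span the polynomials in $a$ without constant term. So the two processes have the same $r_n$, and Lemma~\ref{Lemma:Unique} applies.
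\end{proof}

\subsection{Proof of the classification}
\label{Subsec:End}

\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
If $q = \pm 1$, any word can be sorted by letters. So $K(\pi) = \pm \prod_{B \in \pi} r_{\abs{B}}$, with a sign depending only on $q$ and $\pi$. For $q = 1$ these are the weights of the classical process in Example~\ref{Ex:Levy}. For $q = -1$ the odd $r_n$ vanish, since $\Phi(a^{2k+1}) = - a^{2k+1}$. Take the subordinator with drift $\rho(\{0\})$ whose L\'evy measure is the image of $x^{-2} \, d\rho(x)$, $x \neq 0$, under $x \mapsto x^2$. The corresponding Clifford process with $d = \infty$ has the same $r_n$, and so the same weights.

\br
Let $\abs{q} < 1$ and apply Proposition~\ref{Prop:Pairs}. The case $q = \beta = 0$ is Proposition~\ref{Prop:Free}, and the case $p = -1$ is Proposition~\ref{Prop:Bose}. In all other cases $r_4 = 0$, by Propositions~\ref{Prop:q} and~\ref{Prop:Other}. By Lemma~\ref{Lemma:No-jumps} only pair partitions contribute to \eqref{Weights}, and their weights are those of a process in Example~\ref{Ex:Brownian}.
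\end{proof}

\begin{proof}[Proof of Corollary~\ref{Cor:No-q}]
By the case $j=0$ of the hypothesis, $\phi$ still kills words in which some letter occurs once. Apart from exchangeability, this is all that \eqref{Weights} and Lemma~\ref{Lemma:Repeated}(a) require. So the pair partitions have the weights of the $q$-Brownian motion, and the words $x_\sigma$ are linearly independent.

\br
Write $\E_s[w]$ as a polynomial of the least possible degree $n$. Suppose that $w$ has fewer than $n$ past factors. Then $w$, and hence $\E_s[w]$, is orthogonal to all products of $n$ disjoint past increments. By Lemma~\ref{Lemma:Repeated}(a), this contradicts the choice of $n$. So $X$ has the Appell property, and Proposition~\ref{Prop:q} and Lemma~\ref{Lemma:No-jumps} finish the proof.
\end{proof}

\appendix

\section{Faithful states}
\noindent
Definition~\ref{Defn:Appell} makes sense for any state, if $\E_s$ is understood as the orthogonal projection onto the past in the GNS space. Some condition on the state is needed for a classification like ours. Indeed, the expansion in $q$-Kailath-Segall polynomials \cite[Section 4]{AnsAppell} shows that the $q$-Poisson process has the Appell property in this sense. For bounded processes, faithfulness is enough.

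\begin{Thm}
\label{Thm:Faithful}
Let $X$ be a process of bounded operators, and $\phi$ a faithful normal state on the von Neumann algebra it generates. If $X$ has exchangeable increments and the Appell property, then $\phi$ is a trace. If in addition $X$ has jumps, its increments are freely independent.
\end{Thm}

\begin{proof}
We may assume that $X$ is normalized, and we identify operators with vectors in the GNS space. Let $S$ be the closure of $w \mapsto w^\ast$, let $\Delta = S^\ast S$, and let $\sigma_t$ be the modular group. Fix $t$ and put $Z(I) = \sigma_t(X(I))$. A rearrangement of finitely many intervals induces a $\phi$-preserving automorphism, which commutes with $\sigma_t$. So $Z(I)$ is fixed by the rearrangements which fix $I$ pointwise.

\br
Let $J_1, \ldots, J_n$ be a subdivision of a large interval, with $I$ a union of some of the $J_i$. Let $P_i$ be the projection onto the closure $\mc{K}_i$ of the centered polynomials in $X(J_i)$. These subspaces are mutually orthogonal. Let $w$ be a polynomial in the $X(J_k)$, and move all $J_k$, $k \neq i$, to infinity. By the Appell property, the translates of $w$ converge weakly to $\state{w} + P_i w$. Therefore $\ip{w}{Z(J_i)} = \ip{w}{P_i Z(J_i)}$, and
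\[
\ip{w}{Z(I)} = \ip{w}{Z'}, \qquad Z' = \sum_{J_i \subset I} P_i Z(J_i).
\]
Since $\norm{Z'}^2 \leq \abs{I}$, the vectors $Z'$ converge weakly to $Z(I)$ along the net of subdivisions.

\br
The space $\bigoplus_i \mc{K}_i$ contains $X(I)$ and has an orthonormal basis of self-adjoint elements. So $S$ is anti-unitary on it, and
\[
\ip{X(I)}{S Z'} = \overline{\ip{X(I)}{Z'}}.
\]
The vectors $S Z'$ are bounded and $S$ is closed, so they converge weakly to $S Z(I) = Z(I)$. Thus $\ip{X(I)}{\Delta^{it} X(I)}$ is real for all $t$. In other words, the spectral measure $\mu$ of $\log \Delta$ at $X(I)$ is symmetric. Then
\[
\int \cosh x \,d\mu = \int e^x \,d\mu = \norm{S X(I)}^2 = \int d\mu,
\]
so $\mu$ is concentrated at $0$. Hence $\sigma_t$ fixes every $X(I)$, and $\phi$ is a trace.

\br
Theorem~\ref{Thm:Main} now applies. The processes in its case (e) have no jumps. Those with jumps in cases (a), (c), (d) have unbounded increments, and so cannot have the moments of a bounded process. Only case (b) remains.
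\end{proof}

\begin{thebibliography}{99}

\bibitem{AnsCum}
M.~Anshelevich, \emph{Partition-dependent stochastic measures and $q$-deformed cumulants}, Doc. Math. \textbf{6} (2001), 343--384.

\bibitem{AnsAppell}
M.~Anshelevich, \emph{Appell polynomials and their relatives}, Int. Math. Res. Not. (2004), no.~65, 3469--3531; arXiv:math/0311043.

\bibitem{AnsLevy}
M.~Anshelevich, \emph{$q$-L\'evy processes}, J. Reine Angew. Math. \textbf{576} (2004), 181--207.

\bibitem{BCS}
T.~Banica, S.~Curran, and R.~Speicher, \emph{De Finetti theorems for easy quantum groups}, Ann. Probab. \textbf{40} (2012), 401--435.

\bibitem{BiaWalk}
P.~Biane, \emph{Quantum random walk on the dual of $SU(n)$}, Probab. Theory Related Fields \textbf{89} (1991), 117--129.

\bibitem{BiaFree}
P.~Biane, \emph{Processes with free increments}, Math. Z. \textbf{227} (1998), 143--174.

\bibitem{BKS}
M.~Bo\.zejko, B.~K\"ummerer, and R.~Speicher, \emph{$q$-Gaussian processes: non-commutative and classical aspects}, Comm. Math. Phys. \textbf{185} (1997), 129--154.

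\bibitem{BS91}
M.~Bo\.zejko and R.~Speicher, \emph{An example of a generalized Brownian motion}, Comm. Math. Phys. \textbf{137} (1991), 519--531.

\bibitem{BS96}
M.~Bo\.zejko and R.~Speicher, \emph{Interpolations between bosonic and fermionic relations given by generalized Brownian motions}, Math. Z. \textbf{222} (1996), 135--160.

\bibitem{CGW}
F.~R.~K. Chung, R.~L. Graham, and R.~M. Wilson, \emph{Quasi-random graphs}, Combinatorica \textbf{9} (1989), 345--362.

\bibitem{GS}
L.~Giraitis and D.~Surgailis, \emph{Multivariate Appell polynomials and the central limit theorem}, Dependence in probability and statistics, Birkh\"auser, 1986, pp.~21--71.

\bibitem{Green}
H.~S. Green, \emph{A generalized method of field quantization}, Phys. Rev. \textbf{90} (1953), 270--273.

\bibitem{GM}
O.~W. Greenberg and A.~M.~L. Messiah, \emph{Selection rules for parafields and the absence of para particles in nature}, Phys. Rev. \textbf{138} (1965), B1155--B1167.

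\bibitem{KS07}
C.~K\"ostler and R.~Speicher, \emph{On the structure of non-commutative white noises}, Trans. Amer. Math. Soc. \textbf{359} (2007), 4325--4338.

\bibitem{KS09}
C.~K\"ostler and R.~Speicher, \emph{A noncommutative de Finetti theorem: invariance under quantum permutations is equivalent to freeness with amalgamation}, Comm. Math. Phys. \textbf{291} (2009), 473--490.

\bibitem{LM}
H.~van Leeuwen and H.~Maassen, \emph{An obstruction for $q$-deformation of the convolution product}, J. Phys. A \textbf{29} (1996), 4741--4748.

\bibitem{Leh}
F.~Lehner, \emph{Cumulants in noncommutative probability theory I. Noncommutative exchangeability systems}, Math. Z. \textbf{248} (2004), 67--100.

\bibitem{Maa}
H.~Maassen, \emph{Addition of freely independent random variables}, J. Funct. Anal. \textbf{106} (1992), 409--438.

\bibitem{Mur}
N.~Muraki, \emph{The five independences as natural products}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{6} (2003), 337--371.

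\bibitem{Spe}
R.~Speicher, \emph{On universal products}, Free probability theory, Fields Inst. Commun., vol.~12, Amer. Math. Soc., 1997, pp.~257--266.

\bibitem{Weyl}
H.~Weyl, \emph{The classical groups}, Princeton University Press, 1939.

\end{thebibliography}

\end{document}
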